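\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmax}{t_{\rm max}}
\newcommand{\tmed}{t_{\rm med}}
\newcommand{\tmean}{\langle t\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\Large PEAK, MEDIAN AND MEAN TIMES FOR TUNNELLING\\ THROUGH SEVERAL BARRIERS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
According to the generalized Hartman effect, a row of opaque barriers is crossed in the same time as a single barrier. Analyses based on multiple reflections deny this. We derive the opaque limit of the whole arrival-time distribution of a wave packet, for any finite row of rectangular barriers and without the stationary phase approximation. Its peak, median and mean obey the effect under three different conditions. For two barriers the peak always obeys it, while the median and the mean do so exactly below two explicit thresholds. For identical, equally spaced barriers with a resonance in the incident band, even the peak violates it once their number reaches an explicit value.
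\end{abstract}

\noindent
The delay assigned to a tunnelling particle by the stationary phase method (SPM) saturates as the barrier is widened \cite{H}. For two or more opaque barriers, away from resonances, the same method gives a delay which ignores the gaps between the barriers and even their number \cite{ORS,NB}. This is the \emph{generalized Hartman effect} (GHE), and an optical version of it has been reported \cite{L}. De Leo and Rotelli \cite{DR} objected that the transmitted wave is a sum of multiply reflected packets. For two barriers a distance $d$ apart, they applied the SPM to each term and found the exit times
\begin{equation}\label{tn}
t_n=(2n-1)\,d/v+2n\,\tau ,\qquad n=1,2,\dots,
\end{equation}
where $v$ is the velocity and $\tau$ the Hartman time of one barrier. They noted that the packets overlap in the opaque limit, and argued that the maximum then lies far from the mean.

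Kudaka and Matsumoto \cite{KM} later rederived Eq.~(\ref{tn}) and concluded that the GHE is a misuse of the SPM, whereas Winful \cite{W} interpreted the saturated delay as a cavity lifetime. The passage from separated to overlapping packets has been followed numerically \cite{DR2}. Calculations of average times have found plateaus between resonances \cite{PO} or, with another average, no GHE at all \cite{LMN}. The closest analytic work is that of Anastopoulos and Savvidou \cite{AS}, who obtained approximate arrival distributions for the double barrier, containing both a delay and a decay rate. Pole expansions of the transmitted wave are also available \cite{CG}. To our knowledge, none of these studies determines when the actual arrival time of a packet tends to $\tau$.

In this paper we answer that question for the peak, the median and the mean. We first prove criteria valid for any finite row of barriers, including rows with overlapping resonances. We then turn them into explicit necessary and sufficient conditions for all double barriers, for all rows whose gaps share no resonance, and for periodic rows.

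We use units in which $\hbar=1$ and the mass is $1/2$, so that $E=k^2$, $v=2k$ and
\[
\psi''=[\,V(x)-E\,]\,\psi .
\]
The potential consists of $N\ge2$ rectangular barriers, of heights $V_j$ and widths $a_j=\lambda\alpha_j$, separated by free gaps $d_1,\dots,d_{N-1}$. It occupies $0<x<X$. The opaque limit is $\lambda\to\infty$ with $N$ and the positive numbers $V_j,\alpha_j,d_j$ fixed. Energies lie in a band $I=[E_-,E_+]$ with $0<E_-<E_+<\min V_j$. We put
\[
\chi_j=\sqrt{V_j-E},\qquad \varphi_j=\arctan(\chi_j/k),\qquad
\theta_j=\varphi_j+\varphi_{j+1}-kd_j,\qquad S=\sum_{j=1}^N\alpha_j\chi_j .
\]
Below, $c$ and $C$ are positive constants independent of $\lambda$. The signs $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to such constants, and $\sim$ means that the ratio tends to one. The letter $\eps$ stands for any quantity bounded in modulus by $Ce^{-c\lambda}$, so it absorbs powers of $\lambda$.

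The stationary solution is $e^{ikx}+re^{-ikx}$ for $x<0$ and $A\,e^{ik(x-X)}$ for $x>X$. Carrying $(\psi,\psi')$ from right to left gives
\begin{equation}\label{tm}
\frac1A=\frac12\,\bigl(1,\,-i/k\bigr)\,M_1K_1M_2\cdots K_{N-1}M_N\binom{1}{ik},
\end{equation}
where
\[
M_j=\frac{e^{\chi_ja_j}}2\binom{1}{-\chi_j}\bigl(1,-\chi_j^{-1}\bigr)
+\frac{e^{-\chi_ja_j}}2\binom{1}{\chi_j}\bigl(1,\chi_j^{-1}\bigr),\qquad
K_j=\begin{pmatrix}\cos kd_j&-k^{-1}\sin kd_j\\ k\sin kd_j&\cos kd_j\end{pmatrix}.
\]
Since $(1,-\chi_j^{-1})K_j(1,-\chi_{j+1})^{\sf T}=\sin\theta_j/(\sin\varphi_j\cos\varphi_{j+1})$, factoring out the growing exponentials yields
\begin{equation}\label{amp}
A=\frac{2i\,e^{-i(\varphi_1+\varphi_N)}\,e^{-\lambda S}}{\mathcal D}\,\prod_{j=1}^N\sin2\varphi_j,
\qquad \mathcal D=\prod_{j=1}^{N-1}\sin\theta_j+\eps .
\end{equation}
This also holds for one barrier, with the empty product equal to one. The function $\mathcal D$ is analytic, and its estimate is uniform, in a fixed complex neighbourhood of $I$. The estimate may therefore be differentiated. Two times appear,
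\begin{equation}\label{times}
\tau(E)=-(\varphi_1+\varphi_N)'=\frac{\chi_1^{-1}+\chi_N^{-1}}{v},\qquad
\sigma_j(E)=-\theta_j'=\frac{d_j+\chi_j^{-1}+\chi_{j+1}^{-1}}{v}.
\end{equation}
The first is the Hartman time, and $2\sigma_j$ is the duration of a round trip in gap $j$. We call the zeros of $\sin\theta_j$ the \emph{levels} of gap $j$. They are simple zeros, because $\sigma_j>0$. The distinct levels in $I$ are denoted by $E_\ell$.

The incident packet is $(2\pi)^{-1/2}\int_I g(E)\,v^{-1/2}e^{ikx-iEt}\,dE$, with modulation function
\begin{equation}\label{g}
g(E)=(E_+-E)^\nu\,h(E)\,e^{-\lambda G(E)} .
\end{equation}
Here $\nu\ge0$, the functions $h$ and $G$ are in $C^2(I)$, and $G$ is real. We assume that $\Phi=G+S$ attains its minimum on $I$ at a single point $E_*$, the energy selected by the filtering action of the barriers. We allow two cases, each with a time scale $w$ and a profile $q$:

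\smallskip\noindent
a) \emph{Cut-off packets.} $E_*=E_+$ and $\Phi'(E_+)<0$. Then $w=\lambda|\Phi'(E_+)|$, and $q(y)=|y|^\nu e^{y}$ for $y<0$, $q(y)=0$ for $y>0$. A fixed packet ($G=0$) is always of this type. This is the setting of ref.~\cite{DR}.

\noindent
b) \emph{Gaussian-type packets.} $E_*$ is interior, $\Phi''(E_*)>0$ and $\nu=0$. Then $w=\sqrt{\lambda\Phi''(E_*)}$ and $q(y)=e^{-y^2/2}$.

\smallskip\noindent
The GHE is only claimed off resonance, so we assume throughout that $E_*$ and $E_\pm$ are not levels. The band may contain levels elsewhere. We also assume that $h$ does not vanish at $E_*$ or at a level. The origin of time is fixed by $(\arg h)'(E_*)=0$. For positive $h$, the incident peak then reaches $x=0$ at $t=0$. From now on $\tau$ means $\tau(E_*)$.

For the arrival time of a transmitted particle at $x=X$ we use Kijowski's density \cite{K}, namely $|F(t)|^2/P$, with
\[
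f=gA,\qquad F(t)=\frac1{\sqrt{2\pi}}\int_I f(E)\,e^{-iEt}\,dE,\qquad P=\int_I|f|^2\,dE .
\]
Using the intensity of the wave at $X$ instead only replaces $h$ by $h/\sqrt v$, and changes none of the criteria below. Let $\tmax$ be any point at which $|F|$ has its global maximum, and let $\tmed$ be the median. The mean is the usual weighted phase time \cite{BSM},
\begin{equation}\label{mean}
\tmean=\lim_{\Theta\to\infty}\frac1P\int_{-\Theta}^{\Theta}t\,|F|^2\,dt=\frac1P\int_I\im(\bar f f')\,dE .
\end{equation}
The symmetric limit allows for jumps of $f$ at $E_\pm$. Indeed $f$, extended by zero, has bounded variation, and the time integral equals $-i\int\bar f_\Theta\,df$, where $f_\Theta$ is the truncated Fourier inverse of $F$. By the Dirichlet--Jordan theorem, $f_\Theta$ converges boundedly to the average of the one-sided limits of $f$. The jumps thus contribute purely imaginary terms, and the real part gives Eq.~(\ref{mean}). We say that one of the three times \emph{obeys the GHE} if it tends to $\tau$.

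The answer is governed by the poles of $A$. Suppose that $m$ gaps share the level $E_\ell$. By Rouch\'e's theorem, $\mathcal D$ has $m$ zeros $z_1,\dots,z_m$, counted with multiplicity, in a small fixed disc about $E_\ell$. By Eq.~(\ref{amp}), they satisfy $|z_i-E_\ell|\lesssim e^{-c_0\lambda}$ for some $c_0>0$. A real zero would contradict $|A|\le1$. A zero in the upper half-plane would give a square-integrable eigenfunction with a non-real eigenvalue. Hence $\gamma_i=-\im z_i>0$.

Put $p_\ell(E)=\prod_i(E-z_i)$. By the maximum principle, $\mathcal D/p_\ell$ converges uniformly on the disc to the zero-free function $(E-E_\ell)^{-m}\prod_j\sin\theta_j$. Thus $Ap_\ell\,e^{\lambda S}$ is analytic there, with modulus $\asymp1$. Let $b_\ell=f(E_\ell)\,p_\ell(E_\ell)$, so that $|b_\ell|\asymp e^{-\lambda\Phi(E_\ell)}$. The Fourier transform of $b_\ell/p_\ell$ is
\begin{equation}\label{R}
R_\ell(t)=-i\sqrt{2\pi}\;b_\ell\sum\operatorname{Res}\frac{e^{-iEt}}{p_\ell(E)}\quad(t>0),\qquad R_\ell(t)=0\quad(t\le0).
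\end{equation}
We write $R=\sum_\ell R_\ell$ and $W=\sum_\ell\int t\,|R_\ell|^2dt$. Finally, we define
\begin{equation}\label{Q}
Q_s=\frac1B\,\max_z\;|g(E_\ell)\,A(\bar z)|\;|\im z|^{\,s},\qquad B=w^{-\nu}e^{-\lambda\Phi(E_*)} .
\end{equation}
The maximum runs over all these poles, $E_\ell$ being the level near $z$. If there is no level in $I$, then $R$, $W$ and $Q_s$ are zero. We shall prove the following four statements for every row of barriers.

\medskip\noindent
1) \emph{If $wQ_1\to0$, then $\tmax=\tau+O(1/w)$. If $wQ_1\to\infty$, then $\tmax\ge e^{c\lambda}$ for large $\lambda$.}

\smallskip\noindent
2) \emph{The median obeys the GHE if and only if $wQ_{1/2}\to0$.}

\smallskip\noindent
3) \emph{The mean obeys the GHE if and only if $\sqrt w\,Q_0\to0$. In all cases,}
\begin{equation}\label{meanres}
\tmean=\tau+(1+\eps)\,\frac WP+O(1/w),\qquad \frac WP\asymp\frac{Q_0^2}{w^{-1}+Q_{1/2}^2}\,.
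\end{equation}

\noindent
4) \emph{Up to an error which tends to zero in $L^1(dt)$, the arrival density is}
\begin{equation}\label{law}
\frac{1-\rho}{w}\;n\!\left(\frac{t-\tau}{w}\right)+\frac{|R(t)|^2}{P},\qquad\text{\emph{with}}\quad
\frac{\rho}{1-\rho}\asymp w\,Q_{1/2}^2 .
\end{equation}
\emph{Here $n(u)$ is the probability density proportional to $(1+u^2)^{-1-\nu}$ in case} a) \emph{and to $e^{-u^2}$ in case} b).

\medskip\noindent
Since $Q_1\le\eps Q_{1/2}$ and $Q_{1/2}\le\eps Q_0$, the GHE for the mean implies that for the median, which implies that for the peak.

The proof starts by dividing the spectrum. Fix a closed interval $I_*$, a neighbourhood of $E_*$ in $I$, which contains no level and no zero of $h$. Outside it, $\Phi\ge\Phi(E_*)+c_1$ with $c_1>0$. Choose $0<\eta<\min(c_0,\,c_1/2N)$, and put
\[
\delta=e^{-\eta\lambda},\qquad J_\ell=[E_\ell-\delta,\,E_\ell+\delta].
\]
Let $f_\ell$ be the restriction of $f$ to the window $J_\ell$. Call $f_{\rm d}=\sum_\ell f_\ell$ the delayed part and $f_{\rm p}=f-f_{\rm d}$ the prompt part. Their transforms are $F_\ell,F_{\rm d},F_{\rm p}$ and their squared norms are $P_\ell,P_{\rm d},P_{\rm p}$. Then $P=P_{\rm p}+P_{\rm d}$, and we define $\rho=P_{\rm d}/P$.

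Consider first the prompt part. Off the windows, $|\mathcal D|\gtrsim\delta^{N-1}$. Outside $I_*$ and the windows, our choice of $\eta$ therefore gives $|f|\le\eps B$ and $|\im(\bar ff')|\le\eps B^2$. Derivatives of the real factors of $f$ do not enter the second quantity. On $I_*$, the phase of $f$ is $\arg h-\varphi_1-\varphi_N+\eps$, up to a constant. With $y=w(E-E_*)$, we can thus write there, apart from a constant phase,
\begin{equation}\label{prompt}
f=B\,q_\lambda(y)\,e^{i\tau y/w+i\beta(y)},\qquad 0\le q_\lambda(y)\lesssim e^{-c|y|},\qquad |\beta(y)|\lesssim\frac{1+y^2}{w^2}\,.
\end{equation}
Extend $q_\lambda$ by zero. Taylor expansion of $\Phi$ shows that $q_\lambda\to C_*q$ uniformly on bounded sets, where $C_*=2\,|h\prod\sin2\varphi_j/\prod\sin\theta_j|>0$ is evaluated at $E_*$. By domination, the convergence also holds in $L^1$ and $L^2$. Consequently,
\begin{equation}\label{Fp}
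P_{\rm p}\sim C_*^2\,\|q\|_2^2\,\frac{B^2}{w},\qquad
|F_{\rm p}(\tau+wu)|=\frac{B}{\sqrt{2\pi}\,w}\,\bigl(|Z(u)|+\eps\bigr),\qquad
Z(u)=\int q_\lambda\,e^{i\beta-iuy}\,dy .
\end{equation}

Let $n_\lambda(u)$ be the probability density proportional to $|\int q_\lambda e^{-iuy}dy|^2$. It is even, because $q_\lambda$ is real. It converges, uniformly and in $L^1$, to the density built in the same way from $q$, which is $n$. Removing $\beta$ changes $q_\lambda e^{i\beta}$ by $O(w^{-2})$ in $L^2$. By Plancherel's theorem, the density of $u=(t-\tau)/w$ under $|F_{\rm p}|^2/P_{\rm p}$ therefore differs from $n_\lambda$ by $O(w^{-2})$ in $L^1$. Lastly, $\im(f'/f)=\tau+O(|E-E_*|)+\eps$ on $I_*$, so that
\begin{equation}\label{Mp}
\int_{I\setminus\bigcup J_\ell}\im(\bar ff')\,dE=P_{\rm p}\,[\,\tau+O(1/w)\,].
\end{equation}

We turn to the delayed part. The poles near one level may be closer to each other than to the real axis, so we need estimates which do not treat them as isolated. Put
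\[
H_i=\frac{|b_\ell|}{\prod_{j=1}^m|z_i-\bar z_j|}\,.
\]
Within a distance $\delta$ of $E_\ell$, the function $Ap_\ell$ is constant up to a factor $1+O(\lambda\delta)$, and so is $g$ on $J_\ell$. Hence $H_i\sim|g(E_\ell)A(\bar z_i)|$, and on $J_\ell$
\begin{equation}\label{window}
f=(1+\eps)\,\frac{b_\ell}{p_\ell},\qquad \im\frac{f'}{f}=\sum_i\frac{\gamma_i}{|E-z_i|^2}+O(1).
\end{equation}
If $E$ is real and $z_i$ is the nearest of the $m$ poles, then $|z_i-\bar z_j|\le|z_i-E|+|E-\bar z_j|\le2|E-z_j|$ for every $j$. If instead $E$ is real with $|E-\re z_i|\le\gamma_i$, then $|E-z_j|=|E-\bar z_j|\le\sqrt2\,\gamma_i+|z_i-\bar z_j|\le3|z_i-\bar z_j|$. These two observations give
\begin{equation}\label{two}
\left|\frac{b_\ell}{p_\ell(E)}\right|\le2^m\max_i\frac{H_i\gamma_i}{|E-z_i|}\quad(E\in\mathbb R),\qquad
\left|\frac{b_\ell}{p_\ell(E)}\right|\ge3^{-m}H_i\quad(|E-\re z_i|\le\gamma_i).
\end{equation}
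On integrating, we find
\begin{align*}
\int|R_\ell|^2dt&=\int_{\mathbb R}\left|\frac{b_\ell}{p_\ell}\right|^2dE\asymp\max_iH_i^2\gamma_i,\\
\int t\,|R_\ell|^2dt&=\int_{\mathbb R}\left|\frac{b_\ell}{p_\ell}\right|^2\sum_i\frac{\gamma_i}{|E-z_i|^2}\,dE\asymp\max_iH_i^2 .
\end{align*}
These integrals are at least of order $|b_\ell|^2e^{(2m-1)c_0\lambda}$ and $|b_\ell|^2e^{2mc_0\lambda}$, respectively. Energies outside $J_\ell$ contribute $O(|b_\ell|^2\delta^{1-2m})$ and $O(|b_\ell|^2\delta^{-2m})$, which are exponentially small fractions because $\eta<c_0$. With Eq.~(\ref{window}), it follows that
\begin{equation}\label{L2}
\|F_\ell-R_\ell\|_2^2\le\eps P_\ell,\qquad P_{\rm d}\asymp B^2Q_{1/2}^2,\qquad
\int_{\bigcup J_\ell}\im(\bar ff')\,dE=(1+\eps)\,W\asymp B^2Q_0^2 .
\end{equation}
The term $O(1)$ in Eq.~(\ref{window}) has been absorbed by using $P_{\rm d}\le\eps W$.

For the peak we also need pointwise bounds. From $|A(\re z_i)|\le1$ and $|p_\ell(\re z_i)|\le\gamma_i$ we get $\gamma_i\ge e^{-C\lambda}$. Eq.~(\ref{two}) then gives $\int_{J_\ell}|b_\ell/p_\ell|\,dE\lesssim\lambda BQ_1$. Replacing $f$ by $b_\ell/p_\ell$ in the integral for $F_\ell$ thus costs at most $\eps BQ_1$. Next, close $J_\ell$ with a semicircle, below the axis for $t>0$ and above it for $t\le0$. The semicircle contributes $O(|b_\ell|\delta^{1-m})\le\eps B$. Hence, for all $t$,
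\begin{equation}\label{unif}
|F_{\rm d}(t)-R(t)|\le\eps B\,(1+Q_1).
\end{equation}
We claim that
\begin{equation}\label{sup}
B\,(Q_1-\eps)\lesssim\sup_t|R(t)|\lesssim BQ_1 .
\end{equation}
For the upper bound, write the residue sum in Eq.~(\ref{R}) as an integral over the boundary of the union of the discs $|E-z_i|<\gamma_i/2$. These discs lie in the lower half-plane, where $|e^{-iEt}|\le1$. On the part of the boundary belonging to disc $i$, we have for every $j$
\[
\gamma_j\le2|E-z_j|,\qquad \gamma_i/2\le|\im E|\le\gamma_j+|E-z_j|\le3|E-z_j| .
\]
Therefore $|z_i-\bar z_j|\le\gamma_i/2+|E-z_j|+2\gamma_j\le8|E-z_j|$. The integrand is at most $8^mH_i$ on a set of length at most $\pi\gamma_i$, which proves the upper bound. For the lower bound, let $z$ be the pole which realizes $Q_1$, and use
\[
\frac1{\sqrt{2\pi}}\int_0^\infty R(t)\,e^{i\bar zt}\,dt=\sum_\ell\frac{b_\ell}{p_\ell(\bar z)}\,.
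\]
The modulus of the left side is at most $\sup|R|/|\im z|$. On the right, the level near $z$ contributes a term of modulus $\sim BQ_1/|\im z|$, and each other level at most $\eps B$. This proves Eq.~(\ref{sup}).

The delayed part is negligible before the exponentially long time $t_\lambda=\delta^{-1/2}$, in the sense that
\begin{equation}\label{early}
\sup_{t\le t_\lambda}|F_{\rm d}(t)|\le\eps B\,(1+Q_1),\qquad
\int_{-\infty}^{t_\lambda}|F_{\rm d}|^2dt\le\eps P_{\rm d}.
\end{equation}
To see the first bound, evaluate Eq.~(\ref{R}) on the circle $|E-E_\ell|=\delta$. For $0<t\le t_\lambda$ this gives $|R_\ell|\lesssim|b_\ell|\delta^{1-m}\le\eps B$, and Eq.~(\ref{unif}) applies. For the second, negative times are covered by Eq.~(\ref{L2}), since $R_\ell$ vanishes there. On $[0,t_\lambda]$, use the Cauchy--Schwarz bound $|F_\ell|^2\le\delta P_\ell/\pi$.

We can now prove statement 1). Suppose that $wQ_1\to0$. Then $\sup|F_{\rm d}|=o(B/w)$ by Eqs.~(\ref{unif}) and (\ref{sup}). By Eq.~(\ref{Fp}), $(w/B)^2|F(\tau+wu)|^2$ converges uniformly to a positive multiple of $n(u)$. Thus $u_0=(\tmax-\tau)/w$ tends to zero. Near $u=0$ the delayed part is at most $\eps B$, by Eq.~(\ref{early}), so maximality implies $|Z(u_0)|^2\ge|Z(0)|^2-\eps$. Now $|Z(u)|^2=(\int q_\lambda)^2-2\Delta(u)^2$, where $\Delta\ge0$ is defined by
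\[
\Delta(u)^2=\iint q_\lambda(y)\,q_\lambda(y')\,\sin^2\frac{\beta(y)-\beta(y')-u(y-y')}{2}\;dy\,dy' .
\]
By Eq.~(\ref{prompt}) and the triangle inequality in $L^2$, removing $\beta$ changes $\Delta$ by $O(w^{-2})$. With $\beta$ removed, $\Delta(0)=0$, and $\Delta(u)\ge c|u|$ for $|u|\le1$ because $q_\lambda$ is bounded below on $[-2,-1]$. The inequality $\Delta(u_0)^2\le\Delta(0)^2+\eps$ therefore forces $u_0=O(w^{-2})$, that is, $\tmax=\tau+O(1/w)$.

Suppose instead that $wQ_1\to\infty$. Then $|F_{\rm p}|\lesssim B/w=o(BQ_1)$. Eqs.~(\ref{unif}) and (\ref{sup}) give $\sup|F|\gtrsim BQ_1$, whereas Eq.~(\ref{early}) gives $|F|=o(BQ_1)$ for $t\le t_\lambda$. Hence $\tmax>t_\lambda$, which completes the proof of 1).

For statement 2), Eqs.~(\ref{Fp}) and (\ref{L2}) give $\rho/(1-\rho)\asymp wQ_{1/2}^2$. Before $t_\lambda$, both the delayed part and its interference with the prompt part contribute a probability $\eps$, by Eq.~(\ref{early}). Since $n_\lambda$ is even, we have, for $\tau+wu\le t_\lambda$,
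\[
{\rm Prob}\,(t\le\tau+wu)=(1-\rho)\left[\frac12+\int_0^un_\lambda\right]+O(w^{-2}).
\]
Along a sequence on which $\rho$ stays away from zero, this implies $\tmed-\tau\ge cw$. If $\rho\to0$, it implies
\begin{equation}\label{med}
\tmed=\tau+[\,1+o(1)\,]\,\frac{w\rho}{2\,n(0)}+O(1/w).
\end{equation}
So $\tmed\to\tau$ exactly when $w\rho\to0$, which is equivalent to $wQ_{1/2}\to0$.

For statement 3), insert Eqs.~(\ref{Mp}) and (\ref{L2}) in Eq.~(\ref{mean}), and use $\tau P_{\rm d}\le\eps W$. This gives Eq.~(\ref{meanres}). Because $Q_{1/2}\le\eps Q_0$, the ratio $W/P$ tends to zero exactly when $wQ_0^2\to0$.

For statement 4), it only remains to bound the interference term $\int|F_{\rm p}F_{\rm d}|\,dt$. The prompt part has a vanishing fraction of its squared norm after $t_\lambda$, and the delayed part a vanishing fraction before $t_\lambda$. The Cauchy--Schwarz inequality on the two half-lines shows that the term is $o(P)$. All four statements are now established.

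\medskip
We next evaluate the criteria when each level in $I$ belongs to only one gap. This is the generic situation, and it is automatic for two barriers. Let $E_\ell$ belong to gap $j$, and divide the row there into a left and a right block. In terms of the amplitudes of the blocks, referred to their faces, the multiple reflections sum to
\[
A=\frac{A_LA_R\,e^{ikd_j}}{1-\Omega},\qquad \Omega=r_Lr_R\,e^{2ikd_j}.
\]
Neither block has a level at $E_\ell$, so these amplitudes are analytic in a fixed disc about it. By Eq.~(\ref{amp}), the transmission probabilities of the blocks at $E_\ell$ satisfy
\[
T_L\asymp e^{-2\lambda S_L},\qquad T_R\asymp e^{-2\lambda S_R},\qquad
S_L=\sum_{i\le j}\alpha_i\chi_i,\qquad S_R=S-S_L .
\]
The leading terms of Eq.~(\ref{tm}) show that, at the left face of the right block, $(\psi,\psi')$ is proportional to $(1,-\chi_{j+1})+\eps$. Hence $r_R=e^{-2i\varphi_{j+1}}+\eps$, and likewise $r_L=e^{-2i\varphi_j}+\eps$. It follows that $(\ln\Omega)'=2i\sigma_j+\eps$.

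At the single pole $z$ we have $\Omega=1$, so $\ln|\Omega(\re z)|\sim-2\sigma_j\gamma$, where $\gamma=-\im z$. Flux conservation in each block gives $\ln|\Omega(\re z)|\sim-(T_L+T_R)/2$. We recover the familiar resonance parameters \cite{RA},
\begin{equation}\label{simple}
2\gamma\sim\frac{T_L+T_R}{2\sigma_j},\qquad
|b_\ell|^2\sim|g(E_\ell)|^2\,\frac{T_LT_R}{4\sigma_j^2},\qquad
|R_\ell(t)|^2=2\pi|b_\ell|^2e^{-2\gamma t}\quad(t>0).
\end{equation}
Since $H=|b_\ell|/2\gamma$ for a single pole, Eq.~(\ref{Q}) becomes
\begin{equation}\label{Lambda}
Q_s\asymp w^\nu e^{-\lambda\Lambda_s},\qquad
\Lambda_s=\min_\ell\bigl[\,G+|S_L-S_R|+2s\min(S_L,S_R)\,\bigr]_{E=E_\ell}-\Phi(E_*).
\end{equation}
For $s=1$ the bracket equals $\Phi(E_\ell)$, so $\Lambda_1>0$. We conclude that, \emph{when no level is shared, the peak always obeys the GHE, the median obeys it if and only if $\Lambda_{1/2}>0$, and the mean obeys it if and only if $\Lambda_0>0$.}

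Take in particular the problem of ref.~\cite{DR}: a fixed packet ($G=0$) and two barriers of equal height, with widths $a$ and $b$ and gap $d$. If the band contains no level, all three times tend to $\tau=2/(v\chi)$, evaluated at $E_+$. Otherwise, the minimum in Eq.~(\ref{Lambda}) is attained at the highest level $\hat E$ in the band. Define
\begin{equation}\label{xi}
\xi=\frac{\chi(E_+)}{\chi(\hat E)}<1,\qquad \mu=\frac{|a-b|}{a+b},\qquad
t_{\rm esc}=\left[\frac{2\,(d+2/\chi)}{v\,(T_a+T_b)}\right]_{E=\hat E},
\end{equation}
where $T_a$ and $T_b$ are the one-barrier transmission probabilities. There are exactly three regimes:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
 &\tmax&\tmed&\tmean\\ \hline
\xi<\mu&\to\tau&\to\tau&\to\tau\\
\mu\le\xi<\frac{1+\mu}2&\to\tau&\to\tau&\asymp\lambda^{1+2\nu}\,e^{2\chi(\hat E)(a+b)(\xi-\mu)}\\
\xi\ge\frac{1+\mu}2&\to\tau&\sim t_{\rm esc}\ln2&\asymp t_{\rm esc}
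\end{array}
\]
The entry for the mean in the second row follows from Eq.~(\ref{meanres}). In the third row $\rho\to1$, and by Eq.~(\ref{simple}) the level $\hat E$ carries all but an exponentially small fraction of $P_{\rm d}$. By statement 4), $t/t_{\rm esc}$ then converges in distribution to the exponential law of mean one.

The constant in the last entry can also be found. By Eq.~(\ref{simple}), each level contributes $\sim2\pi|g|^2\,T_aT_b/(T_a+T_b)^2$ to $W$. For $a\ne b$ the highest level dominates, and $\tmean\sim t_{\rm esc}$. For $a=b$ all the levels contribute at the same order, and $\tmean\sim t_{\rm esc}\sum_\ell|g(E_\ell)/g(\hat E)|^2$.

As an illustration, let $\xi=3/4$ and $a\ge b$. The median obeys the GHE precisely when $a>3b$, and the mean precisely when $a>7b$.

The table also shows what survives of Eq.~(\ref{tn}) in the opaque limit. The maximum of the summed wave is at $\tau$, which is earlier than every $t_n$. The large separation between maximum and mean anticipated in ref.~\cite{DR} occurs exactly when the band contains a level and $\xi\ge\mu$. Finally, averaging the $t_n$ with weights proportional to $[(1-T_a)(1-T_b)]^{n-1}$ gives $t_{\rm esc}$ to leading order. The multiple-peak picture therefore predicts the correct time scale in the third regime, provided that it is evaluated at $\hat E$ rather than at the cut-off.

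Our last application is to $N$ identical barriers of width $a$ with equal gaps $d$, again for a fixed packet. Every level is now shared by all the gaps. We assume that $I$ contains a level, and keep the definitions of $\hat E$ and $\xi$. The Chebyshev formula for the powers of a unimodular matrix, standard for periodic structures \cite{PBG}, turns Eq.~(\ref{tm}) into
\begin{equation}\label{cheb}
\frac1A=\frac{U_{N-1}(\zeta)}{A_1}-e^{ikd}\,U_{N-2}(\zeta),\qquad \zeta=\tfrac12\operatorname{tr}(MK).
\end{equation}
Here $A_1$ is the one-barrier amplitude and $U_{N-1}(\cos\vartheta)=\sin N\vartheta/\sin\vartheta$. With $\kappa=2\sin2\varphi\;e^{-\chi a}$, we have
\[
\zeta=\frac{\sin\theta}{\kappa}+O(\kappa),\qquad A_1e^{ikd}=i\kappa\,e^{-i\theta}(1+\eps).
\]
Now evaluate $\kappa$, $\sigma$ and $T=|A_1|^2\sim\kappa^2$ at a level $E_\ell$, where $e^{i\theta}=\pm1$. Uniformly on any complex disc $|E-E_\ell|\le C\kappa$,
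\[
\zeta=\mp\,\sigma\,(E-E_\ell)/\kappa+o(1),\qquad \zeta'\sim\mp\,\sigma/\kappa,\qquad A_1e^{ikd}\sim\pm\,i\kappa .
\]
The function $\zeta$ is real for real $E$. Hence $U_{N-1}(\zeta)$ has $N-1$ simple real zeros $e_n$ near $E_\ell$, given by $\zeta=\cos(n\pi/N)$, with mutual distances $\asymp\kappa$. At these zeros,
\[
U_{N-2}=(-1)^{n+1},\qquad U_{N-1}'=(-1)^{n+1}N/\omega_n,\qquad \omega_n=\sin^2(n\pi/N).
\]
The poles solve $U_{N-1}=A_1e^{ikd}\,U_{N-2}$. In the variable $(E-E_\ell)/\kappa$, this is a small analytic perturbation of an equation with simple roots. Therefore
\begin{equation}\label{per}
z_n-e_n\sim\frac{A_1e^{ikd}\,U_{N-2}}{U'_{N-1}\,\zeta'}\sim-\,i\,\frac{T\omega_n}{N\sigma},\qquad
\bigl|\operatorname{Res}_{z_n}A\bigr|\sim\left|\frac{A_1}{U'_{N-1}\,\zeta'}\right|\sim\gamma_n .
\end{equation}
The widths, of order $\kappa^2$, are much smaller than the spacings, so $|A(\bar z_n)|\to1/2$. Eq.~(\ref{Q}) then gives
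\[
Q_s\asymp w^\nu\exp[\,a\,\chi(\hat E)\,(N\xi-2s)\,].
\]
We conclude that, \emph{for a periodic row with a level in the band, the peak obeys the GHE if and only if $N\xi<2$, the median obeys it if and only if $N\xi<1$, and the mean never obeys it.} For $N\ge2/\xi$, the highest maximum leaves the row only after an exponentially long time.

When the median violates the GHE, that is for $N\xi\ge1$, we have $\rho\to1$ and the limit law is explicit. By Eq.~(\ref{per}), $R_\ell$ is a sum of terms $e^{-iz_nt}$ with coefficients of modulus $\sim\sqrt{2\pi}\,|g(E_\ell)|\gamma_n$. The cross terms contribute $O(\kappa^3)$ to $\int_t^\infty|R_\ell|^2$, uniformly in $t\ge0$, and $O(\kappa^2)$ to $\int t|R_\ell|^2$. Since $\sum_n\omega_n=N/2$, the diagonal terms give
\[
P_\ell\sim\pi\,|g(E_\ell)|^2\,\frac{T}{2\sigma},\qquad \int t\,|R_\ell|^2dt\to\frac\pi2\,(N-1)\,|g(E_\ell)|^2 .
\]
The highest level dominates $P$. With $T$ and $\sigma=(d+2/\chi)/v$ evaluated at $\hat E$, statements 4) and 3) yield, for $u\ge0$,
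\begin{equation}\label{final}
{\rm Prob}\left(t>u\,\frac{N\sigma}{T}\right)\to\frac2N\sum_{n=1}^{N-1}\omega_n\,e^{-2u\omega_n},\qquad
\tmean\sim(N-1)\,\frac{\sigma}{T}\,\sum_\ell\left|\frac{g(E_\ell)}{g(\hat E)}\right|^2 .
\end{equation}
The mean is proportional to the number of gaps and grows exponentially with the barrier width.

One might object that a peak time independent of the gaps suggests an unbounded velocity between the barriers. It does not, since the prompt pulse lasts for a time of order $w\to\infty$, compared with which the flight time across a fixed gap is negligible. Gaps much longer than the pulse form a different regime, in which the peaks of Eq.~(\ref{tn}) are resolved \cite{DR2,AS}. Our results do not cover that regime, nor bands which reach the top of a barrier. Statement 1) also leaves open the borderline in which $wQ_1$ tends neither to zero nor to infinity, although this never occurs in the families solved above.

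In conclusion, the opaque limit of the arrival distribution consists of a prompt pulse centred on the Hartman time and a delayed signal fed by the resonances. The peak is decided by the heights of these two components, the median by their probabilities, and the mean by their first moments. The three comparisons have different thresholds. The GHE is thus neither an artefact of the SPM nor a universal law, and Eqs.~(\ref{Q}) and (\ref{Lambda}) determine where it holds.

\end{document}
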